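\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short construction of nearly parallel helical vortices]
{A short construction of co-rotating nearly parallel helical vortices
in 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Wan on solutions of
\[
-\eps^2\dv(K(x)\nabla v)=(v-q|\ln\eps|)_+^p\ \ \text{in }\Omega,
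\qquad v=0\ \ \text{on }\partial\Omega,
\]
with several bubbles at mutual distances of order $|\ln\eps|^{-1/2}$.
In isothermal coordinates, and after multiplication by a weight, the Green
operator is the Newtonian potential plus an operator bounded from $L^1$ to
$C^1$. The problem then becomes a regular perturbation of an integral equation
on a fixed disc. The contraction principle gives the shapes of the bubbles, and
one integration by parts gives the equations for their positions. As an
application we recover, by a single argument, their five families of
co-rotating helical vortex tubes for the Euler equations in a cylinder.

\medskip
\noindent\textbf{Keywords:} Euler equations; Helical vortices; Clustered
solutions; Isothermal coordinates; Contraction principle.

\medskip
\noindent\textbf{MSC:} Primary 76B47; Secondary 35J61, 35B25, 35Q31.
\end{abstract}

\maketitle

\section{Introduction and main results}

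The velocity $\mathbf v$ and the pressure $P$ of an ideal fluid in the cylinder
$D=B_{R^*}(0)\times\R$ obey the Euler equations
\begin{equation}\label{euler}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad
\nabla\cdot\mathbf v=0\ \ \text{in }D,\qquad
\mathbf v\cdot\mathbf n=0\ \ \text{on }\partial D.
\end{equation}
As $D$ is simply connected, the first of these is equivalent to
\begin{equation}\label{vort}
\partial_t\mathbf w+(\mathbf v\cdot\nabla)\mathbf w=(\mathbf w\cdot\nabla)\mathbf v,
\qquad \mathbf w=\nabla\times\mathbf v.
\end{equation}
Throughout the paper $\eps>0$ is small, $\ell=|\ln\eps|$, and $\R^2$ is
identified with $\mathbb C$.

A vortex tube of thickness $\eps$ is expected to follow the binormal flow; see
\cite{JS} for a conditional result and \cite{DDMW,CW1} for constructions near
helices. For $N$ almost vertical tubes with circulations $\kappa_j$ and
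centerlines $s\mapsto(\ell^{-1/2}X_j(s,\ell t),s)$, the formal analysis of
Klein, Majda and Damodaran \cite{KMD} leads to
\[
\partial_\tau X_j=\frac{\ii}{4\pi}\Big(\kappa_j\partial_{ss}X_j
+2\sum_{k\ne j}\kappa_k\frac{X_j-X_k}{|X_j-X_k|^2}\Big).
\]
Given $h>0$, the co-rotating helices $X_j=z_j^*e^{\ii(s/h-\alpha\tau)}$ solve
this system exactly when
\begin{equation}\label{balance}
\Big(\alpha-\frac{\kappa_j}{4\pi h^2}\Big)z_j^*
+\frac1{2\pi}\sum_{k\ne j}\kappa_k\frac{z_j^*-z_k^*}{|z_j^*-z_k^*|^2}=0,
\qquad j=1,\dots,N.
\end{equation}

Guerra and Musso \cite{GM} used inner--outer gluing to realize polygonal
solutions of \eqref{balance} by Euler flows in $\R^3$, with circulations $8\pi$
and cores that are not compactly supported. Cao and Wan \cite{CW} obtained
compact cores and general positive circulations in a cylinder. For clusters at
the smaller scale $\ell^{-1}$ around a helix of positive radius, compact cores
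were recently produced by Averkiou, Musso and Yu \cite{AMY}, again by gluing.

The purpose of this paper is to give a much simpler proof of the results of
\cite{CW}. These concern the following solutions of \eqref{balance}, in which all
radii and circulations are positive.

\smallskip
\noindent\textbf{Case 1:} the $n\ge2$ points $r_*e^{2\pi\ii j/n}$, each with
circulation $\kappa$, and
$\alpha=\frac{\kappa}{4\pi}\big(\frac1{h^2}-\frac{n-1}{r_*^2}\big)$.

\smallskip
\noindent\textbf{Case 2:} the same polygon together with the point $0$ carrying
circulation $\mu$. The value of $\alpha$ is lowered by $\mu/(2\pi r_*^2)$.

\smallskip
\noindent\textbf{Case 3:} the points $r_1$ and $-r_2$ with circulations
$\kappa_1$ and $\kappa_2$, subject to
\[
\alpha=\frac{\kappa_1}{4\pi h^2}-\frac{\kappa_2}{2\pi r_1(r_1+r_2)}
=\frac{\kappa_2}{4\pi h^2}-\frac{\kappa_1}{2\pi r_2(r_1+r_2)}.
\]

\noindent\textbf{Case 4:} the points $\pm r_1$ with circulation $\kappa$ and
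$\pm\ii r_2$ with circulation $\mu$, subject to \eqref{compat} below with
$\kappa_0=0$.

\smallskip
\noindent\textbf{Case 5:} the same four points together with the point $0$
carrying circulation $\kappa_0$, subject to
\begin{equation}\label{compat}
\alpha=\frac{\kappa}{4\pi h^2}-\frac{\kappa+2\kappa_0}{4\pi r_1^2}
-\frac{\mu}{\pi(r_1^2+r_2^2)}
=\frac{\mu}{4\pi h^2}-\frac{\mu+2\kappa_0}{4\pi r_2^2}
-\frac{\kappa}{\pi(r_1^2+r_2^2)}.
\end{equation}

Let $\gamma_{j,\eps}(t)$ be the helix
$s\mapsto(\ell^{-1/2}z_j^*e^{\ii(s/h-\alpha\ell t)},s)$. We write
$\delta_\gamma$ for the arclength measure of a curve $\gamma$ and
$\mathbf t_\gamma$ for its unit tangent.

\begin{theorem}\label{thmE}
Let $R^*,h>0$, and let $z_j^*,\kappa_j,\alpha$ be as in one of Cases 1--5. For
all small $\eps$, \eqref{euler} has a classical solution, defined for all $t$,
with $C^1$ vorticity
\begin{equation}\label{helical}
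\mathbf w_\eps(x,t)=\frac1h\,
\eta_\eps\big(e^{\ii(\alpha\ell t-x_3/h)}(x_1+\ii x_2)\big)\,(-x_2,x_1,h),
\qquad \eta_\eps\ge0 .
\end{equation}
The set $\{\eta_\eps>0\}$ is a union of sets $A_{\eps,1},\dots,A_{\eps,N}$ with
\[
B_{R_1\eps}(x_{j,\eps})\subset A_{\eps,j}\subset B_{R_2\eps}(x_{j,\eps}),\qquad
\sqrt\ell\,x_{j,\eps}\to z_j^*,\qquad
\int_{A_{\eps,j}}\eta_\eps=\kappa_j+O(\ell^{-1/2}),
\]
where $R_1,R_2>0$ do not depend on $\eps$. Moreover, in the sense of
distributions and uniformly in $t$,
\[
\mathbf w_\eps(\cdot,t)-\sum_{j}\kappa_j\,
\delta_{\gamma_{j,\eps}(t)}\mathbf t_{\gamma_{j,\eps}(t)}\rightharpoonup0
\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\begin{remark}
For small fixed $\rho_0>0$, the part of $\operatorname{supp}\eta_\eps$ in
$B_{\rho_0/\sqrt\ell}(z_j^*/\sqrt\ell)$ is therefore $\overline{A_{\eps,j}}$,
whose diameter is comparable to $\eps$. So Theorem \ref{thmE} contains the five
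theorems of \cite{CW} on the Euler equations.
\end{remark}

Helical symmetry reduces the search for such flows to a planar elliptic problem
\cite{ET,DDMW}. The central result of \cite{CW} treats its general form
\begin{equation}\label{main}
\begin{cases}
-\eps^2\dv(K(x)\nabla v)=(v-\ell q)_+^p, & x\in\Omega,\\
v=0, & x\in\partial\Omega.
\end{cases}
\end{equation}
Here $p>1$, $\Omega\subset\R^2$ is a smooth bounded domain with $0\in\Omega$,
and we assume:
\begin{itemize}
\item[(K1)] $K$ is a smooth, symmetric, positive definite matrix field on
$\overline\Omega$;
\item[(Q1)] $q$ is smooth and positive on $\overline\Omega$;
\item[(KQ)] $0$ is a critical point of $q^2\sqrt{\det K}$.
\end{itemize}
For $N\ge2$ distinct points $\tilde z_1,\dots,\tilde z_N\in\R^2$ put
\[
H_N(\tilde z_1,\dots,\tilde z_N)
=\frac12\sum_{i}\tilde z_i\cdot\nabla^2\big(q^2\sqrt{\det K}\big)(0)\,\tilde z_i
+\big(q^2\sqrt{\det K}\big)(0)\sum_{i\ne j}
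\ln\big|K(0)^{-\frac12}(\tilde z_i-\tilde z_j)\big|.
\]

\begin{theorem}[Cao and Wan \cite{CW}]\label{thmM}
Assume \textup{(K1)}, \textup{(Q1)} and \textup{(KQ)}, and let
$(\tilde z_1^*,\dots,\tilde z_N^*)$ be a strict local maximizer or minimizer of
$H_N$. For all small $\eps$ there are a solution $v_\eps$ of \eqref{main} and
points $x_{i,\eps}=\ell^{-1/2}(\tilde z_i^*+o(1))$ with the following properties.
\begin{enumerate}
\item $\{v_\eps>\ell q\}\subset\bigcup_iB_{1/\ell}(x_{i,\eps})$.
\item The sets $A_{\eps,i}=\{v_\eps>\ell q\}\cap B_{1/\ell}(x_{i,\eps})$ satisfy
$B_{R_1\eps}(x_{i,\eps})\subset A_{\eps,i}\subset B_{R_2\eps}(x_{i,\eps})$, with
$R_1,R_2>0$ independent of $\eps$.
\item $\displaystyle\frac1{\eps^2}\int_{A_{\eps,i}}(v_\eps-\ell q)_+^p\,dx
=2\pi\big(q\sqrt{\det K}\big)(0)+O(\ell^{-1/2})$.
\end{enumerate}
\end{theorem}

The proof in \cite{CW} needs an explicit $C^1$ expansion of the Green function,
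a projected approximate solution with corrected parameters, a blow-up argument
for an $\eps$-dependent linear operator, estimates for the derivatives of the
error in the centers, and an expansion of the energy. The proof below needs none
of these. It rests on three observations.

First, in suitable variables the Green operator differs from the Newtonian
potential by a term bounded in $C^1$. That term exerts a force $O(1)$, while the
forces that locate the bubbles have size $\sqrt\ell$, so it never has to be
computed. Second, it suffices to solve for $v$ on the cores. After rescaling,
the large factor $\ell$ appears only in the constant part of the equation.
Dividing that part by $\ell$ leaves a regular perturbation problem, in which the
operator to be inverted does not depend on $\eps$. Third, the Newtonian
potential of a core exerts no net force on that core, so one integration by
parts gives the equations for the centers.

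Several ingredients come from earlier work. Donati, Lacave and Miot \cite{DLM},
studying the Cauchy problem, used a change of variables and the weight
$(\det K)^{1/4}$ to split the helical Green function into a logarithm and a
Lipschitz remainder. Lemma \ref{green} is a local version of their result for
arbitrary $K$. Rescaling planar vortices so that the implicit function theorem
applies is the method of \cite{HM,LWZ}. The non-degeneracy of the radial profile
is due to Dancer and Yan \cite{DY}, and we prove the form that we need by the
usual separation of variables. The cancellation of the self-induced force is
classical, see \cite{MP}. Apart from standard linear elliptic theory, we quote
only three results: the existence of isothermal coordinates, the \L ojasiewicz
inequality, and the value of the index of an isolated extremum.

Section 2 treats the Green operator and sets up the equations on the cores.
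Sections 3 and 4 contain the linear and the nonlinear theory. The centers are
found in Section 5. Theorems \ref{thmM} and \ref{thmE} are proved in Sections 6
and 7.

\section{Green's operator and approximate solutions}

In order to prove both theorems together, we give each bubble its own threshold.
In Sections 2--5, $K$ satisfies (K1), and $q_1,\dots,q_N$ are smooth functions
with
\begin{equation}\label{qi}
\beta_i:=q_i(0)>0,\qquad \nabla\big(q_i^2\sqrt{\det K}\big)(0)=0 .
\end{equation}
Discs written without a center are centered at $0$, and
$\Gamma=-\frac1{2\pi}\ln|\cdot|$. Functions are extended by zero before they are
convolved with $\Gamma$.

\subsection{Green's operator in isothermal coordinates}
Near any point, a smooth Riemannian metric on a surface is a positive multiple
of the Euclidean metric in suitable smooth coordinates \cite{Ch}. Applied to the
metric $K^{-1}$, this gives $d>0$ and a smooth embedding
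$\Psi:\overline{B_{2d}}\to\Omega$, $x=\Psi(\xi)$, such that $\Psi(0)=0$ and
$(D\Psi)^{-1}(K\circ\Psi)(D\Psi)^{-T}$ is a scalar matrix. After composing with
a linear similarity we may assume $D\Psi(0)=K(0)^{1/2}$. Put
\[
J=\det D\Psi,\quad a_0=\sqrt{\det K(0)},\quad
b=\Big(\frac{\det K\circ\Psi}{\det K(0)}\Big)^{1/4},\quad
\rho=\frac{J}{a_0b^{p+1}},\quad Q_i=b\,(q_i\circ\Psi).
\]
Then $b(0)=\rho(0)=1$. Since $a_0Q_i^2=(q_i^2\sqrt{\det K})\circ\Psi$,
\eqref{qi} gives
\begin{equation}\label{Q}
Q_i(0)=\beta_i,\quad\nabla Q_i(0)=0,\quad
2a_0\beta_i\nabla^2Q_i(0)
=K(0)^{\frac12}\,\nabla^2\big(q_i^2\sqrt{\det K}\big)(0)\,K(0)^{\frac12}.
\end{equation}
Comparing determinants, we find
$J(D\Psi)^{-1}(K\circ\Psi)(D\Psi)^{-T}=a_0b^2I$. Hence, for $w=b\,(v\circ\Psi)$,
\begin{equation}\label{liouville}
-\frac{J}{a_0b}\,\big[\dv(K\nabla v)\big]\circ\Psi
=-\frac1b\dv\Big(b^2\nabla\frac wb\Big)=-\Delta w+\frac{\Delta b}{b}\,w .
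\end{equation}

To a bounded function $\omega$ supported in $B_d$ we associate $\eta$, $v$ and
$w$ as follows. We set $\eta\circ\Psi=a_0b\,\omega/J$, with $\eta=0$ outside
$\Psi(B_d)$, and let
\begin{equation}\label{vw}
-\dv(K\nabla v)=\eta\ \text{ in }\Omega,\qquad v\in H_0^1(\Omega),\qquad
w=b\,(v\circ\Psi).
\end{equation}

\begin{lemma}\label{green}
We have $w=\Gamma*\omega+S\omega$, where $S$ is linear and
$\|S\omega\|_{C^1(\overline{B_d})}\le C\|\omega\|_{L^1}$.
\end{lemma}

\begin{proof}
The solution operator of the Dirichlet problem in \eqref{vw} is symmetric, and
it is bounded from $L^{3/2}$ to $L^\infty$ \cite[Theorem 8.16]{GT}. By duality,
$\|v\|_{L^3}\le C\|\eta\|_{L^1}$. So $w$ and $\Gamma*\omega$ are both bounded in
$L^3(B_{2d})$ by $C\|\omega\|_{L^1}$. By \eqref{liouville}, their difference
satisfies $\Delta(S\omega)=b^{-1}(\Delta b)\,w$ in $B_{2d}$. The interior
$W^{2,3}$ estimate \cite[Theorem 9.11]{GT} and the embedding
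$W^{2,3}\subset C^1$ finish the proof.
\end{proof}

\subsection{The radial profiles}
Let $U$ be the radial solution of $-\Delta U=U_+^p$ in $\R^2$ with $U(0)=1$.
Since $rU'(r)=-\int_0^rsU_+^p\,ds$, it is strictly decreasing, vanishes at some
radius, and is logarithmic beyond that radius. The functions
$t^{2/(p-1)}U(t\,\cdot)$ solve the same equation, with $\int U_+^p$ multiplied
by $t^{2/(p-1)}$. We thus obtain radial solutions $U_i$ and radii $\sigma_i$ with
\[
\int_{\R^2}(U_i)_+^p=2\pi\beta_i,\qquad U_i'<0\ \text{ for }r>0,\qquad
U_i=-\beta_i\ln\frac r{\sigma_i}\ \text{ for }r\ge\sigma_i .
\]
The function $U_i-\Gamma*(U_i)_+^p$ is radial and harmonic, hence constant. We
fix $R>\max_i\sigma_i$ and write $B=B_R$.

\subsection{The equations on the cores}
Let $\cZ$ be a compact set of configurations $Z=(z_1,\dots,z_N)$ of distinct
points of $\R^2$. All estimates below are uniform for $Z\in\cZ$. Put
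$\xi_i=z_i/\sqrt\ell$ and $D_i=\Psi(B_{R\eps}(\xi_i))$. We shall solve
\begin{equation}\label{local}
-\eps^2\dv(K\nabla v)=\sum_{i=1}^N\mathbf 1_{D_i}(v-\ell q_i)_+^p\ \text{ in }\Omega,
\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}

For $f=(f_1,\dots,f_N)\in C(\overline B)^N$, let
$\omega_i(\xi_i+\eps y)=\eps^{-2}f_i(y)$ for $y\in B$, and $\omega_i=0$
elsewhere. Let $m_i=\int_Bf_i=\int\omega_i$, and let $v,w$ be associated with
$\omega=\sum_i\omega_i$ by \eqref{vw}. Since
$\Gamma(\eps y)=\Gamma(y)+\ell/2\pi$, Lemma \ref{green} gives
\begin{equation}\label{W}
W_i(y):=(w-\ell Q_i)(\xi_i+\eps y)
=\Gamma*f_i(y)+\ell\Big(\frac{m_i}{2\pi}-\beta_i\Big)+E_i(y),
\end{equation}
where
\[
E_i(y)=\Big(\sum_{j\ne i}\Gamma*\omega_j+S\omega-\ell(Q_i-\beta_i)\Big)(\xi_i+\eps y).
\]
Our unknown is $u=(u_1,\dots,u_N)$, which determines $f$ through
\begin{equation}\label{f}
f_i(y)=\rho(\xi_i+\eps y)\,u_i(y)_+^p .
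\end{equation}
If $W_i=u_i$ on $B$ for all $i$, then $\omega=\eps^{-2}\rho\,(w-\ell Q_i)_+^p$
on $B_{R\eps}(\xi_i)$. By the definition of $\rho$, this says that
$\eta=\eps^{-2}(v-\ell q_i)_+^p$ on $D_i$. So in that case $v$ solves
\eqref{local}.

\begin{lemma}\label{Eest}
For any $f\in C(\overline B)^N$ and $|y|\le(\eps\ell)^{-1}$, with
$M=1+\|f\|_\infty$, we have $|E_i(y)|\le CM\ln\ell$ and
\[
\nabla E_i(y)=-\eps\sqrt\ell\,\Big(\nabla^2Q_i(0)z_i
+\sum_{j\ne i}\frac{m_j}{2\pi}\,\frac{z_i-z_j}{|z_i-z_j|^2}\Big)+O(\eps M).
\]
\end{lemma}

\begin{proof}
Let $\xi=\xi_i+\eps y=\ell^{-1/2}(z_i+O(\ell^{-1/2}))$. By \eqref{Q},
\[
\ell(Q_i(\xi)-\beta_i)=O(1),\qquad
\ell\nabla Q_i(\xi)=\sqrt\ell\,\nabla^2Q_i(0)z_i+O(1).
\]
If $j\neq i$ and $\xi'\in\operatorname{supp}\omega_j$, then
$\xi-\xi'=\ell^{-1/2}(z_i-z_j+O(\ell^{-1/2}))$, and therefore
\[
\Gamma(\xi-\xi')=O(\ln\ell),\qquad
\nabla\Gamma(\xi-\xi')=-\frac{\sqrt\ell}{2\pi}\,\frac{z_i-z_j}{|z_i-z_j|^2}+O(1).
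\]
Finally, $S\omega$ and its gradient are $O(M)$ by Lemma \ref{green}.
\end{proof}

\section{The linear theory: the limiting operator}

We work in the fixed Banach space
\[
\cX=\{\phi\in C^1(\overline B):\nabla\phi(0)=0\},
\]
and write $\Pi\phi=\phi-\phi(0)-\nabla\phi(0)\cdot y$ for
$\phi\in C^1(\overline B)$. The limit of our problem will be the map
$\cF^0:\cX^N\to\cX^N$ with components
\[
\cF^0_i(u)=\Pi\big(u_i-\Gamma*(u_i)_+^p\big)+\frac1{2\pi}\int_B(u_i)_+^p-\beta_i .
\]
The map $\phi\mapsto\phi_+^p$ is of class $C^1$ on $C(\overline B)$ because
$p>1$, and $f\mapsto\Gamma*f$ is compact from $C(\overline B)$ to
$C^1(\overline B)$. So $\cF^0$ is of class $C^1$. It vanishes at
$\mathbf U=(U_1,\dots,U_N)$.

\begin{proposition}\label{linear}
The operator $L=D\cF^0(\mathbf U)$ is an isomorphism of $\cX^N$.
\end{proposition}

\begin{proof}
The operator is diagonal, so we drop the index $i$. With $c(r)=pU(r)_+^{p-1}$,
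\[
L\phi=\Pi\big(\phi-\Gamma*(c\phi)\big)+\frac1{2\pi}\int_Bc\phi .
\]
This is the identity plus a compact operator on $\cX$, so we need only show
that it is injective.

Let $L\phi=0$. Evaluation at $y=0$ gives $\int c\phi=0$, and then $\phi$ equals
$\Gamma*(c\phi)$ plus an affine function. This formula extends $\phi$ to a
solution of $-\Delta\phi=c\phi$ on $\R^2$ with at most linear growth. It is of
class $C^2$ since $c$ is H\"older continuous. For $k\ge0$ and $\theta_0\in\R$,
the Fourier coefficient
$\phi_k(r)=\int_0^{2\pi}\phi(re^{\ii\theta})\cos(k\theta-\theta_0)\,d\theta$
solves
\begin{equation}\label{mode}
(r\phi_k')'=\Big(\frac{k^2}{r}-rc\Big)\phi_k .
\end{equation}

Let $k=0$. By scaling invariance, $Y=rU'+\frac2{p-1}U$ also solves
\eqref{mode}. The Wronskian $r(\phi_0'Y-\phi_0Y')$ is constant and vanishes at
$r=0$, so $\phi_0$ is a multiple of $Y$. For $r\ge R$ we have $\phi_0'=0$,
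because $\int c\phi=0$, whereas $Y'=-\frac{2\beta}{(p-1)r}\ne0$. Hence
$\phi_0=0$.

Let $k\ge1$. The positive function $\psi=-U'$ solves \eqref{mode} with $k=1$, so
the quotient $g=\phi_k/\psi$ satisfies
\[
(r\psi^2g')'=\frac{k^2-1}{r}\,\psi^2g .
\]
As $r\to0$ we have $g\to0$, since $\nabla\phi(0)=0$ and
$\psi'(0)=\frac12U(0)^p>0$. If $k=1$, then
$r\psi^2g'=r(\phi_1'\psi-\phi_1\psi')$ is constant and vanishes at $r=0$, so
$g=0$. If $k\ge2$, the growth bound makes $\phi_k$ a multiple of $r^{-k}$ for
$r\ge R$, where $\psi=\beta/r$. So $g\to0$ at infinity as well. The equation
excludes a positive maximum or a negative minimum of $g$, and again $g=0$. Thus
$\phi=0$.
\end{proof}

\section{The nonlinear theory: the shapes of the cores}

We now solve the equations $W_i=u_i$ up to linear functions of $y$. For
$u\in\cX^N$ define $f$ by \eqref{f} and $W_i$ by \eqref{W}, and let
\[
\cF^{\eps,Z}_i(u)=\Pi(u_i-W_i)+\ell^{-1}(W_i-u_i)(0).
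\]
The first term vanishes at $y=0$ and the second is constant. Hence
$\cF^{\eps,Z}(u)=0$ if and only if
\begin{equation}\label{lambda}
W_i=u_i+\lambda_i\cdot y\ \text{ on }\overline B,\qquad
\lambda_i:=\nabla W_i(0),\qquad i=1,\dots,N.
\end{equation}

\begin{proposition}\label{nonlinear}
There is $\delta>0$ such that, for all small $\eps$ and all $Z\in\cZ$, the map
$\cF^{\eps,Z}$ has exactly one zero $u$ with $\|u-\mathbf U\|_{C^1}\le\delta$.
This zero satisfies $\|u-\mathbf U\|_{C^1}\le C\ell^{-1/2}$. Both $u$ and the
vectors $\lambda_i$ depend continuously on $Z$.
\end{proposition}

\begin{proof}
By \eqref{W},
\[
\cF_i^{\eps,Z}(u)=\Pi(u_i-\Gamma*f_i)+\frac{m_i}{2\pi}-\beta_i
-\Pi E_i+\ell^{-1}(\Gamma*f_i+E_i-u_i)(0).
\]
Write $u_+^p=((u_i)_+^p)_i$. The difference $\cF^{\eps,Z}(u)-\cF^0(u)$ is an
affine function of the pair $(u,u_+^p)\in\cX^N\times C(\overline B)^N$. By
Lemma \ref{Eest} and $\rho(\xi_i+\eps y)=1+O(\ell^{-1/2})$, this affine function
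is bounded in $\cX^N$ by $C\ell^{-1/2}$ times one plus the norm of its argument.
Its linear part therefore has norm at most $C\ell^{-1/2}$. Consequently, on
bounded subsets of $\cX^N$, both the size and the Lipschitz constant of
$\cF^{\eps,Z}-\cF^0$ are $O(\ell^{-1/2})$.

Choose $\delta$ so that $u\mapsto u-L^{-1}\cF^0(u)$ is $\frac14$-Lipschitz on
the closed $\delta$-ball about $\mathbf U$. For small $\eps$, the map
$T(u)=u-L^{-1}\cF^{\eps,Z}(u)$ is then $\frac12$-Lipschitz on this ball, and
$\|T(\mathbf U)-\mathbf U\|_{C^1}\le C\ell^{-1/2}$. The contraction principle
gives existence, uniqueness and the estimate.

For fixed $\eps$, the function $\omega\in L^1$ depends continuously on $(u,Z)$.
By Lemma \ref{green} and \eqref{W}, so does $W_i\in C^1(\overline B)$. Hence the
fixed point and the $\lambda_i$ are continuous in $Z$.
\end{proof}

From now on $u$ denotes this zero. Since $u_i$ is close to $U_i$, for small
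$\eps$ we have
\begin{equation}\label{core}
u_i>0\ \text{ on }B_{\sigma_i/2},\qquad u_i<0\ \text{ on }\partial B,\qquad
m_i=2\pi\beta_i+O(\ell^{-1/2}).
\end{equation}

\section{The finite-dimensional problem}

It remains to choose $Z$ so that all the $\lambda_i$ vanish. Define
\[
\Lambda_\eps(Z)=-\frac{(\beta_1\lambda_1,\dots,\beta_N\lambda_N)}{\eps\sqrt\ell},
\qquad
\cH(Z)=\frac12\sum_i\beta_i\,z_i\cdot\nabla^2Q_i(0)z_i
+\sum_{i<j}\beta_i\beta_j\ln|z_i-z_j| .
\]

\begin{proposition}\label{force}
We have $\Lambda_\eps=\nabla\cH+O(\ell^{-1/2})$ uniformly on $\cZ$.
\end{proposition}

\begin{proof}
Take the gradient of \eqref{lambda}, multiply by $f_i$ and integrate. By
\eqref{W},
\[
m_i\lambda_i=\int_Bf_i\,\nabla\Gamma*f_i+\int_Bf_i\nabla E_i-\int_Bf_i\nabla u_i .
\]
The first integral is zero because $\nabla\Gamma$ is odd. Since $u_i<0$ on
$\partial B$,
\[
\int_Bf_i\nabla u_i
=-\frac{\eps}{p+1}\int_B(\nabla\rho)(\xi_i+\eps y)\,(u_i)_+^{p+1}\,dy=O(\eps).
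\]
By Lemma \ref{Eest} and \eqref{core},
$\nabla E_i=-\eps\sqrt\ell\,\beta_i^{-1}\nabla_{z_i}\cH+O(\eps)$ on $B$.
Dividing by $m_i$ gives the claim.
\end{proof}

\begin{proposition}\label{exist}
Let $V$ be a linear subspace of $(\R^2)^N$, and let $Z^*\in V$ be a strict local
maximizer or minimizer of $\cH|_V$. Take for $\cZ$ a small closed ball of $V$
centered at $Z^*$, and assume that $\Lambda_\eps(\cZ)\subset V$ for all small
$\eps$. Then for all small $\eps$ there is $Z_\eps\in\cZ$, with $Z_\eps\to Z^*$,
for which $W_i=u_i$ on $\overline B$ and $v$ solves \eqref{local}. The points
$x_{i,\eps}=\Psi(\xi_i)$ and the sets $A_{\eps,i}=D_i\cap\{v>\ell q_i\}$ satisfy
$\overline{A_{\eps,i}}\subset D_i$ and
\begin{gather}
\sqrt\ell\,x_{i,\eps}\to K(0)^{1/2}z_i^*,\qquad
B_{R_1\eps}(x_{i,\eps})\subset A_{\eps,i}\subset B_{R_2\eps}(x_{i,\eps}),
\label{shape}\\
\frac1{\eps^2}\int_{A_{\eps,i}}(v-\ell q_i)_+^p\,dx
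=2\pi a_0\beta_i+O(\ell^{-1/2}),\label{mass}
\end{gather}
with $R_1,R_2>0$ independent of $\eps$.
\end{proposition}

\begin{proof}
By Proposition \ref{force}, $\nabla\cH$ also maps $\cZ$ into $V$, so it agrees
there with $\nabla(\cH|_V)$. The function $\cH|_V$ is real analytic. The
\L ojasiewicz inequality \cite{Lo} therefore gives $\vartheta\in(0,1)$ with
$|\cH(Z)-\cH(Z^*)|^\vartheta\le C|\nabla\cH(Z)|$ for $Z\in V$ near $Z^*$. Since
the extremum is strict, $Z^*$ is the only critical point in $\cZ$ when $\cZ$ is
small.

The gradient of a $C^1$ function has index $1$ at an isolated critical point
that is a local minimum \cite{Am}. Applying this to $\pm\cH|_V$, we see that
$\nabla\cH$ has Brouwer degree $\pm1$ on $\cZ$. For small $\eps$ the continuous
map $\Lambda_\eps$ has the same degree, and hence a zero $Z_\eps$. Every limit
point of $Z_\eps$ is a zero of $\nabla\cH$, so $Z_\eps\to Z^*$.

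At $Z_\eps$, \eqref{lambda} reads $W_i=u_i$. So $v$ solves \eqref{local}, and
$A_{\eps,i}=\Psi(\xi_i+\eps\{u_i>0\})$. The inclusion
$\overline{A_{\eps,i}}\subset D_i$ and \eqref{shape} follow from \eqref{core},
because $\Psi$ is a diffeomorphism with $D\Psi(0)=K(0)^{1/2}$. The left side of
\eqref{mass} is
$\int_{D_i}\eta\,dx=a_0\int b\,\omega_i\,d\xi=a_0m_i(1+O(\ell^{-1/2}))$.
\end{proof}

\section{Proof of Theorem \ref{thmM}}

Take $q_i=q$ for all $i$, and $V=(\R^2)^N$. By \eqref{Q},
\[
H_N\big(K(0)^{1/2}z_1,\dots,K(0)^{1/2}z_N\big)=2a_0\cH(Z).
\]
So Proposition \ref{exist} applies with $z_i^*=K(0)^{-1/2}\tilde z_i^*$. It is
enough to show that $v<\ell q$ outside $\bigcup_iD_i$. Indeed, \eqref{local} is
then the same equation as \eqref{main}, and (1)--(3) follow from \eqref{shape}
and \eqref{mass}.

Consider first the annulus $R\le|y|\le(\eps\ell)^{-1}$. For $y'\in B$ we have
\[
2y\cdot(y-y')=|y-y'|^2+|y|^2-|y'|^2\ge|y-y'|^2 .
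\]
Hence \eqref{W} and Lemma \ref{Eest} give
\[
y\cdot\nabla W_i(y)\le-\frac{m_i}{4\pi}+C\eps\sqrt\ell\,|y|
\le-\frac{m_i}{4\pi}+C\ell^{-1/2}<0 .
\]
Since $W_i=u_i<0$ on $\partial B$, we get $W_i<0$ on the whole annulus. This
means that $v<\ell q$ on $D_i'\setminus D_i$, where
$D_i'=\Psi(B_{1/\ell}(\xi_i))$.

Every point of $\partial B_{1/\ell}(\xi_i)$ is at distance at least $1/(2\ell)$
from $\operatorname{supp}\omega$. By Lemma \ref{green}, $v\le C\ln\ell$ on
$\partial D_i'$. In $\Omega\setminus\bigcup_i\overline{D_i'}$ we have
$\dv(K\nabla v)=0$, and $v=0$ on $\partial\Omega$. The maximum principle gives
$v\le C\ln\ell<\ell\min q$ in that region. \qed

\section{Proof of Theorem \ref{thmE}}

Take $\Omega=B_{R^*}(0)$, $p=2$ and
\[
K(x)=I-\frac{xx^T}{h^2+|x|^2},\qquad q_i(x)=\beta_i+\frac\alpha2|x|^2,\qquad
\beta_i=\frac{\kappa_i}{2\pi}.
\]
The matrix $K$ has the eigenvalue $k(r)=h^2/(h^2+r^2)$ in the radial direction,
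where $r=|x|$, and the eigenvalue $1$ in the angular direction. So $K(0)=I$ and
\eqref{qi} holds. As in \cite{DLM}, we use the chart
\[
\Psi^{-1}(x)=x\,\exp\int_0^{|x|}\frac{\sqrt{1+s^2/h^2}-1}{s}\,ds .
\]
It is smooth and commutes with $O(2)$. It is isothermal because its differential
is a multiple of $K^{-1/2}$. By \eqref{Q},
$\nabla^2Q_i(0)=\big(\alpha-\frac{\kappa_i}{4\pi h^2}\big)I$. Hence
\eqref{balance} says exactly that $\nabla\cH(Z^*)=0$.

\medskip
\noindent\textbf{Step 1: symmetry.} Let $G\subset O(2)$ be generated by complex
conjugation and the rotation through $2\pi/n$, where $n=1$ in Case 3 and $n=2$
in Cases 4 and 5. Each $g\in G$ permutes the indices by $gz_i^*=z^*_{g(i)}$, and
$\beta_{g(i)}=\beta_i$. Let
\[
V=\{Z:\ z_{g(i)}=gz_i\ \text{ for all }g\in G\text{ and all }i\}.
\]
For $Z\in V$ and $g\in G$, the substitution $\hat u_{g(i)}(gy)=u_i(y)$ is an
isometry of $\cX^N$ that fixes $\mathbf U$. It replaces $\omega$ by
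$\omega\circ g^{-1}$. Since $\Omega$, $K$, $\Psi$ and the $q_i$ are
$O(2)$-symmetric, it replaces $(W_i)$ by $(\hat W_i)$, and so it commutes with
$\cF^{\eps,Z}$. The uniqueness in Proposition \ref{nonlinear} gives $\hat u=u$.
Therefore $\lambda_{g(i)}=g\lambda_i$, that is, $\Lambda_\eps(Z)\in V$.

\medskip
\noindent\textbf{Step 2: concavity.} Each nonzero $z_i^*$ is fixed by a
reflection in $G$, and the central point, if there is one, is fixed by a
nontrivial rotation. So near $Z^*$ the space $V$ consists of the configurations
of the same type as $Z^*$ with the radii left free. Use the squares of the radii
as coordinates, $t$ or $(t_1,t_2)$. Then $\cH|_V$ is an affine function plus a
combination, with positive coefficients, of
\begin{itemize}
\item $\ln t$ in Cases 1 and 2;
\item $\ln(\sqrt{t_1}+\sqrt{t_2})$ in Case 3;
\item $\ln t_1$, $\ln t_2$ and $\ln(t_1+t_2)$ in Cases 4 and 5.
\end{itemize}
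In each case this function is strictly concave, so its critical point $Z^*$ is a
strict maximizer. Proposition \ref{exist} now gives a solution $v$ of
\eqref{local}. By \eqref{shape} and \eqref{mass}, the function
$\eta_\eps=-\dv(K\nabla v)$ has the support and the circulations asserted in the
theorem. Since $\overline{A_{\eps,i}}\subset D_i$, it is locally a $C^1$
function of $v-\frac\alpha2\ell|x|^2$. Elliptic regularity gives
$\eta_\eps\in C^1$ and $v\in C^3$.

\medskip
\noindent\textbf{Step 3: the Euler flow.} This step is the standard helical
reduction \cite{ET,DDMW}. In cylindrical coordinates let $\bar v$ and $\bar\eta$
be the values of $v$ and $\eta_\eps$ at $re^{\ii(\theta-x_3/h+\alpha\ell t)}$.
On these functions $\partial_3=-h^{-1}\partial_\theta$ and
$\partial_t=\alpha\ell\,\partial_\theta$, and
$\bar\eta=-r^{-1}(rk\bar v_r)_r-r^{-2}\bar v_{\theta\theta}$. Put
$\zeta=(-x_2,x_1,h)$ and
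\[
\mathbf v=\frac{h}{|\zeta|^2}\,\nabla\bar v\times\zeta
=\frac{\bar v_\theta}{r}\,e_r-k\bar v_r\,e_\theta+\frac{rk}{h}\,\bar v_r\,e_3 .
\]
Then $\mathbf v\in C^2$, and $\mathbf v\cdot\mathbf n=0$ on $\partial D$ because
$v=0$ on $\partial\Omega$. Direct differentiation gives
\[
\nabla\cdot\mathbf v=0,\qquad
\mathbf w:=\nabla\times\mathbf v=\frac{\bar\eta}{h}\,\zeta,\qquad
\partial_t\bar\eta+\mathbf v\cdot\nabla\bar\eta
=\frac1r\big(\bar v_\theta\bar\eta_r-(\bar v_r-\alpha\ell r)\bar\eta_\theta\big).
\]
The last expression vanishes, since $\bar\eta$ is locally a function of
$\bar v-\frac\alpha2\ell r^2$. The field $\mathbf v$ is invariant under the
screw motions generated by $\zeta$, so
$(\mathbf v\cdot\nabla)\zeta=(\zeta\cdot\nabla)\mathbf v$. Hence \eqref{vort}
holds, and $\mathbf w=\mathbf w_\eps$ has the form \eqref{helical}.

Finally, fix a test vector field $\varphi$. For $z\in\Omega$ let $I(z)$ be the
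line integral of $\varphi$ along the helix
$s\mapsto(ze^{\ii(s/h-\alpha\ell t)},s)$, whose velocity is $\zeta/h$. The
function $I$ is bounded and Lipschitz, uniformly in $t$ and $\eps$. By Fubini's
theorem, \eqref{shape} and \eqref{mass},
\[
\int_D\mathbf w_\eps\cdot\varphi\,dx=\int_\Omega\eta_\eps(z)I(z)\,dz
=\sum_j\kappa_j\,I\big(z_j^*/\sqrt\ell\big)+O(\ell^{-1/2}).
\]
This is the asserted convergence. \qed

\begin{remark}
The same proof covers any number of filaments with arbitrary positive
circulations whose base points lie on a line. Fix
$\alpha<\min_j\kappa_j/(4\pi h^2)$ and let $G$ be generated by conjugation, so
that $V=\R^N$. On the chamber $z_1<\dots<z_N$ the function $\cH|_V$ is strictly
concave, and it tends to $-\infty$ at the boundary and at infinity. Its
maximizer solves \eqref{balance}, and Theorem \ref{thmE} holds for it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, A note on degree theory for gradient mappings,
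Proc. Amer. Math. Soc. 85 (1982), 591--595.

\bibitem{AMY} A. Averkiou, M. Musso and F. Yu, Clustered vortex helices with
compactly supported cross-sectional vorticity in the 3D Euler equations,
arXiv:2604.09546.

\bibitem{CW1} D. Cao and J. Wan, Helical vortices with small cross-section for
3D incompressible Euler equation, J. Funct. Anal. 284 (2023), 109836.

\bibitem{CW} D. Cao and J. Wan, Co-rotating nearly parallel helical vortices
with small cross-section in 3D incompressible Euler equations, arXiv:2511.05956.

\bibitem{Ch} S.-S. Chern, An elementary proof of the existence of isothermal
parameters on a surface, Proc. Amer. Math. Soc. 6 (1955), 771--782.

\bibitem{DY} E. N. Dancer and S. Yan, The Lazer--McKenna conjecture and a free
boundary problem in two dimensions, J. London Math. Soc. 78 (2008), 639--662.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, Travelling helices
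and the vortex filament conjecture in the incompressible Euler equations,
Calc. Var. Partial Differential Equations 61 (2022), Paper No. 119.

\bibitem{DLM} M. Donati, C. Lacave and E. Miot, Dynamics of helical vortex
filaments in non viscous incompressible flows, arXiv:2403.00389.

\bibitem{ET} B. Ettinger and E. S. Titi, Global existence and uniqueness of weak
solutions of three-dimensional Euler equations with helical symmetry in the
absence of vorticity stretching, SIAM J. Math. Anal. 41 (2009), 269--296.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, Springer, Berlin, 2001.

\bibitem{GM} I. Guerra and M. Musso, Nearly parallel helical vortex filaments in
the three-dimensional Euler equations, arXiv:2502.01470.

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating
vortex pairs for active scalar equations, Comm. Math. Phys. 350 (2017), 699--747.

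\bibitem{JS} R. L. Jerrard and C. Seis, On the vortex filament conjecture for
Euler flows, Arch. Ration. Mech. Anal. 224 (2017), 135--172.

\bibitem{KMD} R. Klein, A. J. Majda and K. Damodaran, Simplified equations for
the interaction of nearly parallel vortex filaments, J. Fluid Mech. 288 (1995),
201--248.

\bibitem{Lo} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles
analytiques r\'eels, in: Les \'Equations aux D\'eriv\'ees Partielles (Paris,
1962), CNRS, Paris, 1963, 87--89.

\bibitem{LWZ} Y. Long, Y. Wang and C. Zeng, Concentrated steady vorticities of
the Euler equation on 2-d domains and their linear stability,
J. Differential Equations 266 (2019), 6661--6701.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler
flows, Comm. Math. Phys. 154 (1993), 49--61.

\end{thebibliography}

\end{document}
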